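\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}

\newtheorem*{mtheorem1}{Main Theorem 1}
\newtheorem*{mtheorem2}{Main Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

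\begin{document}

\title[Burniat type surfaces and two-torsion points]{Generalized Burniat type surfaces and two-torsion points of Abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give short proofs of the two main theorems of Bauer, Catanese and Frapporti on generalized Burniat type surfaces and on Sicilian surfaces. No computer calculation is needed.

There are two ingredients. First, every group which occurs is the graph of a linear map between $\ZZ/2$-vector spaces of dimension at most three, and the sixteen families and their fundamental groups can be read off from this map. Second, a Riemann--Roch count shows that the relevant Albanese images are canonical models, which yields the statements on moduli.
\end{abstract}
\maketitle

\section*{Introduction}

Burniat's surfaces with $p_g=0$ (\cite{Bu}) were described by Inoue (\cite{In}) as quotients of hypersurfaces in a product of three elliptic curves. Bauer and Catanese turned this description into a topological method for finding connected components of moduli spaces (\cite{BC11}, \cite{BC12}). With Frapporti they then classified in \cite{BCF} the free quotients of this kind. The purpose of the present paper is to reprove the two main theorems of \cite{BCF} in a simpler way.

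The setting is the following. Let $E_k=\CC/\Lambda_k$, $k=1,2,3$, be elliptic curves and let $A=E_1\times E_2\times E_3=\CC^3/\Lambda$. Denote by $\si_k$ the change of sign of the $k$-th coordinate, and set
$$D:=\langle\si_1,\si_2,\si_3\rangle,\qquad \pi\colon A\to A/D=(\PP^1)^3,\qquad L:=\pi^*\sO(1,1,1).$$
The group $\sG:=D\times A[2]\cong(\ZZ/2)^9$ acts on $A$, the pair $(\si,t)$ sending $z$ to $\si z+t$.

\begin{definition}\label{def}
Let $\hat X\in|L|$ be irreducible, and let $G\subset\sG$ be a subgroup of order $8$ which preserves $\hat X$ and acts freely on it. The minimal resolution $S$ of $X:=\hat X/G$ is a \emph{generalized Burniat type (GBT) surface}.
\end{definition}

In \cite{BCF} one also requires that $\pi(\hat X)$ be a Del Pezzo surface with certain symmetries, and that $G$ lie in a specific group $\sG_0\cong(\ZZ/2)^6$. In suitable coordinates this is automatic (Corollary \ref{adm} and Proposition \ref{fam}), so the two definitions give the same surfaces.

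\begin{mtheorem1}[\cite{BCF}] \
\begin{enumerate}
\item GBT surfaces are minimal of general type, with $K^2=6$ and $p_g=q\le3$. They form $16$ distinct irreducible families $\sS_1,\dots,\sS_{16}$, given in Table \ref{tab}. The first two have dimension $4$, the others dimension $3$.
\item One has $p_g=q=0$ for $\sS_1$--$\sS_4$, $p_g=q=1$ for $\sS_5$--$\sS_{12}$, $p_g=q=2$ for $\sS_{13}$--$\sS_{15}$ and $p_g=q=3$ for $\sS_{16}$. The members of $\sS_2$ are the primary Burniat surfaces.
\item Let $\Gamma_j$ be the fundamental group of the surfaces in $\sS_j$. For $i<j$, $\Gamma_i\cong\Gamma_j$ if and only if $(i,j)=(11,12)$ or $(14,15)$.
\item No $\Gamma_j$ is the fundamental group of a product-quotient surface. Moreover $\Gamma_1,\Gamma_3,\Gamma_4$ are not realized by primary Burniat or Kulikov surfaces, and $\Gamma_5,\dots,\Gamma_{11}$ are not realized by mixed quasi-\'etale surfaces with $p_g=q=1$, $K^2=6$.
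\item For $j\le10$ the base of $\sS_j$ maps with finite fibres onto a connected component of the Gieseker moduli space, and this component is irreducible.
\end{enumerate}
\end{mtheorem1}

Item (4) spells out the sense in which these ten groups are shown to be new in \cite{BCF}. As there, nothing is asserted about Inoue's surface with $p_g=0$, $K^2=6$.

\begin{definition}
A minimal surface of general type $S$ with $K_S^2=6$ and $p_g=q=1$ is \emph{Sicilian} if it has an \'etale double cover $\hat S$ of irregularity $3$ whose Albanese map is birational onto a divisor $Z$ with $Z^3=12$.
\end{definition}

Recall that a \emph{Bagnera-de Franchis variety} is the quotient of an Abelian variety by a nontrivial finite cyclic group which acts freely and contains no translation other than the identity.

\begin{mtheorem2}[\cite{BCF}] \
\begin{enumerate}
\item If $S$ is Sicilian, then $Z$ is the canonical model of $\hat S$. The Albanese variety of $\hat S$ is $(A_1\times A_2)/\langle t\rangle$ and the covering involution acts on it as $g$, where $g$ and $t$ are the involutions \eqref{gt}. The canonical model of $S$ is the divisor $Z/\langle g\rangle$ in the Bagnera-de Franchis threefold $(A_1\times A_2)/\langle g,t\rangle$.
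\item The moduli space of Sicilian surfaces is nonempty and irreducible of dimension $4$. The general fibre of the Albanese map $S\to A_1/A_1[2]$ has genus $3$ and is not hyperelliptic.
\item The GBT surfaces which are Sicilian are exactly the members of $\sS_{11}$ and $\sS_{12}$.
\item A compact complex surface with the homotopy type of a Sicilian surface is Sicilian.
\end{enumerate}
\end{mtheorem2}

The proof of Main Theorem 1 in \cite{BCF} starts with a case analysis of invariant Del Pezzo surfaces. MAGMA is then used to list $161$ groups, to sort them into orbits, to present the fundamental groups, to count their normal subgroups of small index, and to find two isomorphisms. The later treatment by theta functions in \cite{Pe} takes the resulting list as given.

Here the case analysis is replaced by the remark that the translation parts of $G$ are isotropic for the Weil pairing. Separating signs from translations then makes the classification a short piece of linear algebra (Proposition \ref{groups}). The fundamental groups are compared by looking at the action of $G$ on the three factors (Proposition \ref{pi}). For the moduli statements a single lemma (Lemma \ref{can}) serves both theorems, and we need neither the general theory of Inoue type varieties nor that of Bagnera-de Franchis varieties.

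Several ideas are borrowed. The isotropic subgroups $T$ of Section \ref{s1} are the non-split subgroups of Howe, Lepr\'evost and Poonen (\cite[Section 4.1]{HLP}). Studying a homotopy equivalent surface through the Albanese map of a covering is the method of \cite{BC11}, \cite{BC12}. Lemma \ref{can} adapts the argument of Ein and Lazarsfeld for theta divisors (\cite{EL}; see \cite{DH} for polarizations of degree two). The splitting in Proposition \ref{sic} follows \cite[Theorem 6.1]{BCF}, which is also reproduced in \cite{Ca}. Counting two-torsion points on hyperelliptic curves in Abelian surfaces is a known device, see for instance \cite{BO}.

\section{Burniat hypersurfaces and two-torsion points}\label{s1}

We shall repeatedly use the following standard facts.

\begin{remark}\label{lef}
Let $Z$ be an ample divisor with at most rational double points in an Abelian threefold $A$. By the Lefschetz theorem (\cite[Theorem 7.4]{Mi}), $Z$ is connected, hence irreducible, and $\pi_1(Z)\cong\pi_1(A)$. Resolving rational double points does not change the fundamental group, so $A$ is the Albanese variety of a resolution of $Z$. By adjunction and Riemann--Roch, $K_Z$ is ample, $K_Z^2=Z^3$ and $\chi(\sO_Z)=Z^3/6$.
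\end{remark}

\subsection{Invariant hypersurfaces}
Let $u_k,v_k$ be a basis of $E_k[2]$. This group acts faithfully on $\PP^1=E_k/\pm1$, so in suitable coordinates
$$u_k\colon(x_k,y_k)\mapsto(x_k,-y_k),\qquad v_k\colon(x_k,y_k)\mapsto(y_k,x_k).$$
If $\beta_k$ is the value of $x_k/y_k$ at the origin, the four branch points are $\pm\beta_k^{\pm1}$. Thus $\beta_k\in\CC^*$ and $\beta_k^4\neq1$. Conversely, every such $\beta_k$ defines a triple $(E_k,u_k,v_k)$.

The space $V:=H^0(A,L)$ consists of the trilinear forms in the $(x_k,y_k)$, and $D$ preserves every member of $|L|$. The two matrices above anticommute. Hence the operators on $V$ attached to $t,t'\in A[2]$ commute up to the sign $(-1)^{\omega(t,t')}$, where $\omega$ is the orthogonal sum of the symplectic forms of the planes $E_k[2]$.

Let $U\subset A[2]$ be isotropic for $\omega$. Then $V$ is a sum of common eigenspaces of $U$, and applying $t\in A[2]$ multiplies the eigenvalues by the character $(-1)^{\omega(t,\cdot)}$. Every character of $U$ has this form. Therefore
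\begin{equation}\label{eig}
\parbox{0.8\textwidth}{$U$ has $|U|$ common eigenspaces in $V$; they have dimension $8/|U|$ and are permuted transitively by $A[2]$.}
\end{equation}

The \emph{weight} of $t=(t_1,t_2,t_3)\in A[2]$ is the number of its nonzero components. Set
$$a_1:=u_2+u_3,\quad a_2:=u_1+u_3,\quad a_3:=u_1+u_2,\quad b:=v_1+v_2+v_3,$$
$$T_0:=\{0,a_1,a_2,a_3\},\qquad T:=\langle T_0,b\rangle,\qquad \sG_0:=D\times T.$$
The four elements of $T\setminus T_0$ have weight $3$. Any one of them can be taken as $b$, by changing the $v_k$.

\begin{lemma}\label{iso}
If a subgroup $U\subset A[2]$ of order at least $4$ preserves an irreducible $\hat X\in|L|$, then $U\subset T$ for a suitable choice of the bases $u_k,v_k$.
\end{lemma}

\begin{proof}
The equation $F$ of $\hat X$ is a common eigenvector of $U$, so $U$ is isotropic. No element of $U$ has weight $1$, since the eigenvectors of such an element have a linear factor.

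We claim that $U$ lies in an isotropic group $M$ of order $8$ without elements of weight $1$. We may assume $|U|=4$. Then $U$ lies in three isotropic groups of order $8$. Suppose that two of them contain elements $t$, respectively $t'$, of weight $1$. As $\langle U,t,t'\rangle$ has order $16$, we get $\omega(t,t')=1$. So $t,t'$ span one of the $E_k[2]$, say $E_1[2]$, and $U\subset E_2[2]\oplus E_3[2]$. The eigenspace containing $F$ is then of the form $\langle x_1,y_1\rangle\otimes V'$, with $\dim V'=1$ by \eqref{eig}. This makes $F$ reducible, and the claim follows.

Each projection $M\to E_k[2]$ kills some $a_k\neq0$, necessarily of weight $2$. For $\{i,j,k\}=\{1,2,3\}$, the relation $\omega(a_i,a_j)=0$ says that $a_i$ and $a_j$ have the same $k$-th component, which we call $u_k$. Thus $T_0\subset M$. Take $b\in M\setminus T_0$. Since $b$ is orthogonal to $T_0$, the value $\omega(b,u_k)$ does not depend on $k$. If it were $0$ we would have $M=\langle u_1,u_2,u_3\rangle$, which is excluded. So the components $v_k$ of $b$ complete the $u_k$ to bases, and $M=T$.
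\end{proof}

\subsection{Fixed points and singular points}

\begin{lemma}\label{fix}
Suppose that $g=(\si,t)\in\sG$, $g\neq\pm1$, preserves $\hat X\in|L|$ and has a fixed point on $A$. Then it has a fixed point on $\hat X$.
\end{lemma}

\begin{proof}
If $\si\ne-1$, the fixed locus has positive dimension and meets the ample divisor $\hat X$. Let $\si=-1$ and, say, $t_1\neq0$. Choose $z$ with $2z=t$, and $s\in E_1[2]\setminus\{0,t_1\}$. Both $z$ and $z+s$ are fixed by $g$. Their images under $\pi$ differ only in the first coordinate, where they are the two fixed points of $t_1$ on $\PP^1$. So these images are represented by tensors which are eigenvectors of $t$ with opposite eigenvalues. The equation of $\hat X$ is an eigenform of $t$, hence it vanishes on one of them.
\end{proof}

Now $(\si,t)$ has a fixed point on $A$ exactly when $t_k=0$ on each factor on which $\si$ is trivial. Apart from $\pm1$, the elements of $\sG_0$ with this property are
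\begin{equation}\label{bad}
(\pm\si_k,0),\qquad(-\si_k,a_k),\qquad(-1,t)\ \text{ with }t\neq0 .
\end{equation}
We call a subgroup of $\sG_0$ \emph{admissible} if it has order $8$ and contains none of them.

\begin{corollary}\label{adm}
For suitable bases $u_k,v_k$, the group $G$ of Definition \ref{def} is an admissible subgroup of $\sG_0$.
\end{corollary}

\begin{proof}
By Lemma \ref{fix}, $G\cap D\subset\{\pm1\}$. So the projection $U$ of $G$ to $A[2]$ has order at least $4$. It preserves $\hat X$, because $G$ and $D$ do. Now apply Lemma \ref{iso}, and Lemma \ref{fix} once more.
\end{proof}

\begin{lemma}\label{node}
Let $\ell,m$ be independent linear forms in $x_1,y_1$. Then the divisor $\{\ell x_2x_3+my_2y_3=0\}\subset A$ has at most nodes. If $\ell=x_1$ and $m=y_1$, these lie in $A[2]$.
\end{lemma}

\begin{proof}
Near a point where neither summand vanishes, the equation says that $\log(\ell/m)+\log(x_2/y_2)+\log(x_3/y_3)$ is constant. The three quotients have degree $2$ on the respective curves. In suitable local coordinates $w_k$ on $E_k$ we thus get $\sum w_k^{n_k}=0$, with $n_k=2$ at the points of $E_k[2]$ and $n_k=1$ elsewhere.

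Near a point where both summands vanish they are, up to units, monomials in disjoint sets of the $w_k$. Here $w_2,w_3$ have exponent at most $1$, and $w_1$ has exponent at most $2$. The point is therefore smooth unless the monomials are $w_1^2$ and $w_2w_3$. That case gives a node, and it does not occur for $\ell=x_1$, $m=y_1$.
\end{proof}

\section{Generalized Burniat type surfaces}

For a subgroup $G\subset D\times T$ of order $8$, let $N:=G\cap T$ be its group of translations and $H\subset D$ its group of linear parts. Then
$$G=\{(\si,t)\mid\si\in H,\ t\in\varphi(\si)\}$$
for a linear map $\varphi\colon H\to T/N$, and $|H|=|T/N|$.

\begin{proposition}\label{groups}
Up to the numbering of the factors and the choice of $b\in T\setminus T_0$, the admissible groups are those in the $16$ rows of Table \ref{tab}.
\end{proposition}

\begin{proof}
Assume first that $-1\in H$. By \eqref{bad} the coset $\varphi(-1)$ is $\{0\}$, so $N=0$ and $H=D$. The elements $c_k:=\varphi(\si_k)=\varphi(-\si_k)$ have sum zero, and admissibility means $c_k\notin\{0,a_k\}$. If all of them lie in $T_0$, they are one of the two derangements of $(a_1,a_2,a_3)$. These are exchanged by a transposition of the factors, and we get row 2. Otherwise exactly one lies in $T_0$. We number the factors so that $c_2=a_1$, take $b=c_1$, and get row 1.

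Assume now that $-1\notin H$. By \eqref{bad}, $G$ is admissible if and only if $\varphi$ is bijective and
\begin{equation}\label{cond}
a_i\notin\varphi(-\si_i)\quad\text{whenever }-\si_i\in H .
\end{equation}

\noindent\underline{1) $|H|=4$.} After renumbering, $H$ is one of
$$H':=\{1,-\si_1,-\si_2,-\si_3\},\qquad H'':=\{1,\si_1,\si_2,-\si_3\}.$$
If $N\not\subset T_0$, we take $N=\langle b\rangle$ and identify $T/N$ with $T_0$.
\begin{itemize}
\item For $H'$, \eqref{cond} says again that $\varphi$ is a derangement: row 3.
\item For $H''$, it says that $\varphi(\si_1)=a_3$, up to exchanging the first two factors. Then $\varphi(\si_2)$ is $a_1$ or $a_2$: rows 6 and 7.
\end{itemize}
If $N=\langle a_k\rangle$, let $h\in H$ be the element sent to the nonzero class of $T_0/N$. It determines $\varphi$ up to the choice of $b$, and \eqref{cond} says that $h\neq-\si_i$ for $i\neq k$.
\begin{itemize}
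\item For $H'$ we may take $k=1$, and then $h=-\si_1$: row 4.
\item For $H''$ and $k=3$, either $h=-\si_3$ or, after renumbering, $h=\si_2$: rows 8 and 10.
\item For $H''$ and $k\ne3$ we may take $k=2$, and $h$ is $\si_2$ or $\si_1$: rows 5 and 9.
\end{itemize}

\noindent\underline{2) $|H|=2$.} After renumbering, $H$ is generated by $\si_3$ or $-\si_3$, and $N$ is $\langle a_1,b\rangle$, $\langle a_3,b\rangle$ or $T_0$. There is only one bijection $\varphi$. For $\si_3$ condition \eqref{cond} is empty: rows 13, 14, 15. For $-\si_3$ it says that $a_3\in N$: rows 11 and 12.

\noindent\underline{3) $|H|=1$.} Then $G=T$: row 16.
\end{proof}

\begin{proposition}\label{fam}
The GBT surfaces whose group is given by row $j$ form an algebraic family $\sS_j$ over a nonempty irreducible base $\sB_j$. This base has dimension $4$ for $j\le2$ and $3$ for $j\ge3$. The surfaces are minimal of general type, with $K^2=6$ and $\chi=1$.
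\end{proposition}

\begin{proof}
The projection $U$ of $G$ to $T$ is $\langle a_1,b\rangle$ in row 1, $T_0$ in row 2, and $T$ in all other rows. Translations by $A[2]$ commute with $G$. By \eqref{eig} we may therefore assume that the equation of $\hat X$ lies in one chosen eigenspace of $U$, of dimension $8/|U|$. Leaving out the reducible forms, the equation is
\begin{align*}
j=1&:&&(\nu_1x_1+\nu_2y_1)x_2x_3+(\nu_2x_1+\nu_1y_1)y_2y_3,&&\nu_1^2\neq\nu_2^2,\\
j=2&:&&x_1x_2x_3+\mu\,y_1y_2y_3,&&\mu\neq0,\\
j\geq3&:&&x_1x_2x_3+y_1y_2y_3.
\end{align*}
All these divisors are irreducible with at most nodes, by Lemma \ref{node} and Remark \ref{lef}. The parameters are $\beta_1,\beta_2,\beta_3$, together with $(\nu_1:\nu_2)$ or $\mu$ if $j\le2$.

For $j\geq3$ the group acts freely on all of $A$. For $j\le2$ it acts freely on $\hat X$ if and only if $\hat X\cap A[2]=\emptyset$. This condition is Zariski open. For general $\beta_k$ it holds for the form $x_1x_2x_3+y_1y_2y_3$, which belongs to both pencils.

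Finally, $K_{\hat X}$ is ample, $K_{\hat X}^2=48$ and $\chi(\sO_{\hat X})=8$. So $X$ is a canonical model with $K^2=6$ and $\chi=1$.
\end{proof}

\begin{remark}\label{bur}
Take $\Lambda_k=\langle1,\tau_k\rangle$ and $u_k=\frac12$. Row 2 is then generated by $(z_1,z_2,z_3)\mapsto(-z_1+\frac12,z_2+\frac12,z_3)$ and its cyclic permutations. Moreover $x_k/y_k$ is a constant multiple of a Legendre function $\mathcal L_k$ of $E_k$, so $\hat X=\{\mathcal L_1\mathcal L_2\mathcal L_3=c\}$. These free quotients are the primary Burniat surfaces in Inoue's description (\cite{In}, \cite{BC11}).
\end{remark}

\subsection{The fundamental groups}
By Remark \ref{lef} the inverse image of $\hat X$ in $\CC^3$ is simply connected. Hence $\pi_1(S)$ is the crystallographic group $\Gamma$ of all lifts to $\CC^3$ of elements of $G$. Its lattice of translations $\Lambda_N$ is the inverse image of $N$, and $\Gamma/\Lambda_N=H$. In particular $H_1(S,\RR)$ is the space of $H$-coinvariants of $\CC^3$. So $q(S)$ is the number of factors on which $H$ is trivial.

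Let $n$ be the number of factors $E_k$ on which $G$ acts faithfully. The action on $E_k$ fails to be faithful exactly when $G$ contains some $(\si,a_k)$ with $\si$ trivial on $E_k$. This gives the values of $n$ in Table \ref{tab}.

\begin{proposition}\label{pi}
The only isomorphisms between the groups $\Gamma_1,\dots,\Gamma_{16}$ of different rows are $\Gamma_{11}\cong\Gamma_{12}$ and $\Gamma_{14}\cong\Gamma_{15}$.
\end{proposition}

\begin{proof}
By Bieberbach's theorem (\cite[Chapter I]{Ch}), an isomorphism of crystallographic groups is conjugation by a real affine map $f$. So $|H|$ and $q$ are invariants of $\Gamma$. They separate the blocks of rows 1--2, 3--4, 5--10, 11--12, 13--15 and 16.

In the first three blocks $H$ acts on the coordinate lines of $\CC^3$ by three distinct characters. Hence the linear part of $f$ permutes these lines. As $N$ has no element of weight $1$, the translations of $\Gamma$ along the $k$-th line form exactly $\Lambda_k$. Therefore $f$ descends to a map of real tori which respects the three factors up to order and conjugates one group $G$ to the other.

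It follows that $n$ is an invariant, and this separates rows 1, 2 and rows 3, 4. In rows 5--10 the factor $E_3$ is the only one on which $H$ is trivial. The generator of $N$ acts trivially on no factor in rows 6, 7, on $E_3$ in rows 8, 10, and on another factor in rows 5, 9. Each of these three pairs is separated by $n$.

Let now $|H|=2$. The translations of $\Gamma$ lying in one of the two eigenspaces of $H$ generate a subgroup of $\Lambda_N$ of index $[N:N\cap\langle a_3\rangle]$. This index is $4$ in row 13, and $2$ in rows 14 and 15.

Finally, choose an automorphism of $E_1[2]\oplus E_2[2]$ which fixes $u_1+u_2$ and exchanges $u_2$ with $v_1+v_2$. On $E_3[2]$ exchange $u_3$ with $v_3$. The resulting map fixes $a_3$ and exchanges $a_1$ with $b$. Since $\GL(r,\ZZ)\to\GL(r,\ZZ/2)$ is onto, it lifts to an element of $\GL(\Lambda_1\oplus\Lambda_2)\times\GL(\Lambda_3)$. This element commutes with $\pm\si_3$, so it conjugates $\Gamma_{11}$ to $\Gamma_{12}$ and $\Gamma_{14}$ to $\Gamma_{15}$.
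\end{proof}

\begin{proposition}\label{fin}
The morphisms from the bases $\sB_j$ to the Gieseker moduli space have finite fibres and pairwise distinct images.
\end{proposition}

\begin{proof}
The subgroup $\Lambda_N$ is characteristic in $\Gamma$. So $S$ determines the covering $\hat X/N$, together with its embedding in the Albanese variety $A/N$. Each $E_k$ embeds in $A/N$, which leaves countably many possibilities for the $\beta_k$. For $j\le2$ we have $N=0$, so two members of the pencil with isomorphic quotients differ by an automorphism of the variety $A$ preserving $L$. There are countably many of these. Thus the fibres are countable, hence finite.

By Proposition \ref{pi} it remains to distinguish $\sS_{11}$ from $\sS_{12}$, and $\sS_{14}$ from $\sS_{15}$. If the $E_k$ are pairwise non isogenous, they are the only elliptic subgroups of $A/N$. Then $S$ determines whether $N=\ker(E_1\times E_2\times E_3\to A/N)$ has an element of weight $3$, and this separates both pairs.
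\end{proof}

\subsection{The first homology groups}\label{hom}
These are needed only for item (4) of Main Theorem 1. Identify $\Lambda/2\Lambda$ with $A[2]$, and write $t^\si$ for the part of $t$ in the factors on which $\si=-1$. Composing affine maps, one sees that the commutator of lifts of $(\si,t)$ and $(\si',t')$, and the square of a lift of $(\si,t)$, are elements of $\Lambda$ with respective classes
$$t'^{\,\si}+t^{\si'}\qquad\text{and}\qquad t+t^\si.$$

Let $\Lambda'$ be the sum of the $\Lambda_k$ on which $H$ is nontrivial. Then $[\Gamma,\Lambda]=2\Lambda'$. The group $C:=[\Gamma,\Gamma]/2\Lambda'\subset\Lambda'/2\Lambda'$ is spanned by the three commutators of the generators of $G$, and is listed in Table \ref{tab}. Put $Q:=(\Lambda'/2\Lambda')/C$.

On the remaining $q$ coordinates $\Gamma$ acts by translations. Let $G'\subset G$ be the subgroup acting trivially on the corresponding curves. It equals $G$ if $q=0$, it is generated by the element of the form $(\si,a_3)$ if $q=1$, and it is trivial if $q\geq2$. The kernel of $H_1(S,\ZZ)\to\CC^q$ is an extension of $G'$ by $Q$, so it is the torsion subgroup. It has order $|G'|\,|Q|$ and is a product of groups $\ZZ/2$ and $\ZZ/4$. The number of factors $\ZZ/4$ is the rank of the doubling map $G'\to Q$, $(\si,t)\mapsto t+t^\si$. This gives the last column of the table.

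\section{Albanese maps and the moduli space}

\begin{lemma}\label{can}
Let $\hat S$ be a smooth projective surface with $q(\hat S)=3$. Assume that its Albanese map $\alpha\colon\hat S\to A$ is birational onto a divisor $Z$ with
$$0<Z^3\le6\chi(\sO_{\hat S}).$$
Then $Z$ has at most rational double points and is the canonical model of $\hat S$. A finite group acting freely on $\hat S$ acts freely on $Z$.
\end{lemma}

\begin{proof}
Since $Z^3>0$, $Z$ is ample. We have $\omega_Z=\sO_Z(Z)$ and $\alpha_*\omega_{\hat S}=\sJ\omega_Z$ for an ideal $\sJ\subset\sO_Z$. As for any reduced divisor in a smooth variety, $\sJ=\sO_Z$ if and only if $Z$ is normal with rational singularities (\cite[Proposition 3.1]{EL}).

Let $P\in\Pic^0(A)$ be nontrivial. Then $\alpha^*P$ is nontrivial, so $H^2(\omega_{\hat S}\otimes\alpha^*P)=0$. Also $P$ has no cohomology on $A$, so restriction identifies $H^0(\sO_A(Z)\otimes P)$ with $H^0(\omega_Z\otimes P)$. By Riemann--Roch,
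$$\chi(\sO_{\hat S})\le h^0(\sJ\omega_Z\otimes P)\le h^0(\omega_Z\otimes P)=Z^3/6\le\chi(\sO_{\hat S}).$$
Hence every section of $\sO_A(Z)\otimes P$ vanishes on the zero set of $\sJ$. In particular this set lies in $Z+a$ for all but finitely many $a\in A$, and so it is empty. Rational Gorenstein surface singularities are rational double points, and $K_Z$ is ample. This proves the first assertion.

The fibres of $\hat S\to Z$ are now points or trees of smooth rational curves. Every automorphism of such a tree has a fixed point, whence the second assertion.
\end{proof}

\begin{lemma}\label{top}
Let $S_0$ be a minimal surface of general type with $K^2=6$, $\chi=1$. Let $\hat S_0\to S_0$ be an \'etale Galois covering with group $G$, such that the canonical model of $\hat S_0$ is an ample divisor $Z_0$ in an Abelian threefold $A_0$. Let $S$ be a compact complex surface homotopy equivalent to $S_0$, and $\hat S$ its corresponding covering. Then $S$ is projective, and the Albanese map $\alpha\colon\hat S\to A$ has the following properties.
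\begin{enumerate}
\item There is a $G$-equivariant isomorphism $H_1(A,\ZZ)\cong H_1(A_0,\ZZ)$ whose fourth exterior power sends $\alpha_*[\hat S]$ to $\pm[Z_0]$. In particular $Z:=\alpha(\hat S)$ is a divisor and $(\deg\alpha)^3Z^3=6|G|$.
\item If $\deg\alpha=1$, then $G$ acts freely on $Z$ and $S$ is the minimal resolution of $Z/G$. It is minimal of general type with $K^2=6$, $\chi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $S_0$ has Euler number $6$ and signature $-2$. So $S$ has Euler number $e=6$ and signature $s=\pm2$. Then $K_S^2=2e+3s>0$, which implies that $S$ is projective (\cite[Chapter IV]{BHPV}). Moreover $\chi(\sO_S)=(e+s)/4\geq1$.

By Remark \ref{lef}, $\pi_1(\hat S)\cong\pi_1(\hat S_0)\cong\ZZ^6$. The Albanese maps of both coverings are therefore classifying maps for their fundamental groups. This gives (1), since $Z_0^3=K_{\hat S_0}^2=6|G|$ and $Z^3\geq0$.

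If $\deg\alpha=1$, then $Z^3=6|G|\le6\chi(\sO_{\hat S})$ and Lemma \ref{can} applies. So the free quotient $Z/G$ is the canonical model of $S$, and it has $K^2=6$, $\chi=1$. Its minimal resolution has Euler number $6=e(S)$, hence equals $S$.
\end{proof}

\begin{theorem}\label{mod}
Let $j\le10$. A compact complex surface $S$ homotopy equivalent to a member of $\sS_j$ belongs to $\sS_j$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{top} with $Z_0=\hat X$. The group $G$ acts on the summands of $H_1(A,\ZZ)\cong\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$ by distinct characters. As it preserves the complex structure, each $\Lambda_k\otimes\RR$ is a complex line. So $A$ is a product of elliptic curves $E_k$, and $G$ acts on each of them by maps $z\mapsto\pm z+t$.

Let $F_k$ be a fibre of $A\to E_k$. Then $(\deg\alpha)[Z]=\sum\pm2[F_k]$, and all signs are positive because $Z$ is nef. Hence $\sO_A(Z)$ is an exterior product of three line bundles of degree $2/\deg\alpha$. If this degree were $1$, the only section would be a product and $Z$ would be reducible. So $\deg\alpha=1$, and $S$ is the minimal resolution of the free quotient $Z/G$.

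Choose the origins so that the three line bundles are the $\sO_{E_k}(2\cdot0)$. Then $Z\in|L|$. A map $z\mapsto\pm z+t$ preserves such a bundle only if $2t=0$, so $G\subset\sG$. Thus $S$ is a GBT surface, and by Proposition \ref{pi} it belongs to $\sS_j$.
\end{proof}

\section{Sicilian surfaces}

We first recall the classical theta functions (cf. \cite[Chapters 3, 6 and 8]{BL}). Let $\tau$ and $\Omega$ be points of the Siegel half spaces $\HH_1$ and $\HH_2$. Let $\lambda_1,\lambda_2$ be the columns of $\Omega$, let $\lambda_3=(1,0)$, $\lambda_4=(0,2)$, and put
$$A_1=\CC/\langle1,\tau\rangle,\qquad A_2=\CC^2/\langle\lambda_1,\dots,\lambda_4\rangle .$$
For $r=0,1$ define
$$\xi_r(z)=\sum_{m\in\ZZ+\frac r2}e^{2\pi i(m^2\tau+2mz)},\qquad
\theta_r(w)=\sum_{m\in\ZZ^2+(0,\frac r2)}e^{\pi i({}^tm\Omega m+2\,{}^tmw)}.$$
These are bases of sections of line bundles $L_1$ of degree $2$ on $A_1$ and $L_2$ of type $(1,2)$ on $A_2$. Up to translation, any ample line bundles of these types, with any symplectic bases of the lattices, arise in this way.

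The group $K(L_i)$ of translations preserving $L_i$ is $\langle\frac12,\frac\tau2\rangle$, respectively $\langle\frac{\lambda_4}2,\frac{\lambda_2}2\rangle$. The first generator multiplies the $r$-th function by $(-1)^r$. The second exchanges the two functions, up to a common factor. Hence $K(L_i)$ acts faithfully on the pencil $|L_i|$. Since the $\theta_r$ are even, $\iota\colon w\mapsto-w$ acts trivially on $|L_2|$. By faithfulness it is the only map $w\mapsto-w+c$ which does so, and thus $\iota$ depends only on $L_2$.

The involutions
\begin{equation}\label{gt}
g(z,w)=\Big(z+\frac\tau2,\,-w+\frac{\lambda_2}2\Big),\qquad t(z,w)=\Big(z+\frac12,\,w+\frac{\lambda_4}2\Big)
\end{equation}
generate a group $(\ZZ/2)^2$ which acts freely on $A_1\times A_2$ and preserves
$$W_{\tau,\Omega}:=\{\xi_0\theta_0+\xi_1\theta_1=0\}.$$

\begin{proposition}\label{sic}
The canonical models of Sicilian surfaces are exactly the quotients $W/\langle g,t\rangle$, where $W=W_{\tau,\Omega}$ has at most rational double points. The canonical model of $\hat S$ is its Albanese image $Z=W/\langle t\rangle\subset(A_1\times A_2)/\langle t\rangle$.
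\end{proposition}

\begin{proof}
We have $W^3=24$, and $dz$ spans the invariant $1$-forms. So such a quotient is Sicilian by Remark \ref{lef}.

Conversely, let $S$ be Sicilian and let $A$ be the Albanese variety of $\hat S$. Since $\chi(\sO_{\hat S})=2$, Lemma \ref{can} shows that $Z$ is the canonical model of $\hat S$. It also shows that the involution $g$ induced on $A$ acts freely on $Z$, so $Z/\langle g\rangle$ is the canonical model of $S$. As $q(S)=1$, the linear part $\rho$ of $g$ has eigenvalues $1,-1,-1$. A nonempty fixed locus would be a curve and would meet $Z$. Hence $g$ acts freely on $A$.

Put $A_1=\im(1+\rho)$ and $A_2=\im(1-\rho)$. Then $A=(A_1\times A_2)/R$, with $R\cong A_1\cap A_2\subset A_1[2]$. Lift $g$ to $(z,w)\mapsto(z+p_1,-w+c)$. Since $g^2=1$ we have $2p_1=0$, and since $g$ acts freely we have $p_1\notin A_1\cap A_2$. Therefore $|R|\le2$.

The inverse image $W$ of $Z$ in $A_1\times A_2$ is irreducible, by Remark \ref{lef}. Its class is invariant under $\rho$, so it has no mixed K\"unneth component. Thus $\sO(W)=L_1\boxtimes L_2$, and
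$$h^0(L_1)\,h^0(L_2)=W^3/6=2|R|\le4 .$$
By irreducibility the equation of $W$ is a tensor of rank at least $2$. Hence $h^0(L_1)=h^0(L_2)=2$, and $R$ is generated by one element $t=(t_1,t_2)$ of order $2$. Moreover $p_1,t_1$ is a basis of $A_1[2]=K(L_1)$.

On $A_2$ the map $g$ is $\iota$ followed by the translation by some $p_2\in K(L_2)$. The equation of $W$, having rank $2$, gives a $\langle g,t\rangle$-equivariant isomorphism $|L_1|\cong|L_2|$. So $p_2,t_2$ is a basis of $K(L_2)$. Since $\SL(2,\ZZ)\to\GL(2,\ZZ/2)$ is onto, we may choose the symplectic bases so that $(p_1,t_1)=(\frac\tau2,\frac12)$ and $(p_2,t_2)=(\frac{\lambda_2}2,\frac{\lambda_4}2)$. After moving the origins, the $L_i$ are the bundles described above and $g,t$ are given by \eqref{gt}.

The common eigenvectors of $g$ and $t$ are $\xi_0\theta_0\pm\xi_1\theta_1$ and $\xi_1\theta_0\pm\xi_0\theta_1$. Their divisors are permuted transitively by $A_1[2]$, which commutes with $g$ and $t$. So we may take $W=W_{\tau,\Omega}$.
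\end{proof}

\begin{proposition}\label{alb}
The Albanese map of a Sicilian surface is induced by the projection $W/\langle g,t\rangle\to A_1/A_1[2]$. Its general fibre is a non hyperelliptic curve of genus $3$.
\end{proposition}

\begin{proof}
The fibres of this projection are those of $W\to A_1$, that is, the members of $|L_2|$. They are connected and $q=1$, so it induces the Albanese map. The general fibre $C$ is smooth, of genus $3$ because $L_2^2=4$. As $W$ is irreducible, $|L_2|$ has no fixed curve, and so it has at most four base points.

Suppose that $C$ has a hyperelliptic involution $h$. The map $C\to A_2$, $x\mapsto x+h(x)$, factors through $\PP^1$, hence is a constant $c$. From $C=-C$ we get $C+c=C$, so $c\in K(L_2)$. A nonzero element of $K(L_2)$ preserves only two members of the pencil, so $c=0$. Then the eight Weierstrass points of $C$ lie in $A_2[2]$. But a general member of the pencil meets this finite set only in base points, a contradiction.
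\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Main Theorem 1]
Item (1) follows from Corollary \ref{adm} and Propositions \ref{groups}, \ref{fam} and \ref{fin}. Item (2) is the column $q$ of Table \ref{tab} together with Remark \ref{bur}. Item (3) is Proposition \ref{pi}.

(4) This is a comparison with the literature, and we make it as in \cite{BCF}. A product-quotient surface is the minimal resolution of $(C_1\times C_2)/F$, where the finite group $F$ acts faithfully on both curves, of genus at least $2$. By the structure theorem of \cite{BCGP}, its fundamental group has a finite index subgroup which is a product of two fundamental groups of compact curves. If this is virtually Abelian, its rank is at most $4$, whereas the $\Gamma_j$ have rank $6$.

Primary Burniat surfaces are dealt with by (3). Kulikov surfaces have $H_1=(\ZZ/3)^3$ (\cite[Theorem 4.1]{CC}), while our homology groups have no $3$-torsion. The mixed quasi-\'etale surfaces with $p_g=q=1$ are classified, with their first homology groups, in \cite[Table 2]{FP}. None of the groups in rows 5--11 of Table \ref{tab} appears there for $K^2=6$.

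(5) Minimal surfaces in the same connected component of the moduli space are diffeomorphic. By Theorem \ref{mod}, the component containing the image of $\sB_j$ is therefore equal to this image. It is irreducible because $\sB_j$ is, and the fibres are finite by Proposition \ref{fin}.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
Item (1) is contained in Proposition \ref{sic}.

(3) In rows 11 and 12 we have $q=1$ and $|N|=4$. So $Z=\hat X/N\subset A/N$ is an \'etale double cover of $X$ with $Z^3=12$, and $S$ is Sicilian by Remark \ref{lef}. Conversely, if a GBT surface is Sicilian, then $\Gamma$ contains $\pi_1(Z)\cong\ZZ^6$ with index $2$. This subgroup centralizes a lattice, so it consists of translations. Hence $|H|\le2$, and together with $q=1$ this leaves only rows 11 and 12.

(4) Apply Lemma \ref{top} to the double cover. The equality $(\deg\alpha)^3Z^3=12$ forces $\deg\alpha=1$ and $Z^3=12$. So the surface is minimal of general type with $K^2=6$ and $\chi=1$. Its irregularity and that of its double cover are determined by the fundamental group. It is therefore Sicilian.

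(2) Let $\mathcal U\subset\HH_1\times\HH_2$ be the open set where $W_{\tau,\Omega}$ has at most rational double points. The locus where $W_{\tau,\Omega}$ is singular is a closed analytic subset. It is a proper subset by (3), since the general member of $\sS_{11}$ has a smooth canonical model (Lemma \ref{node}). Hence $\mathcal U$ is a nonempty connected manifold of dimension $4$.

By (4), the Sicilian surfaces fill a union of connected components of the moduli space. By Proposition \ref{sic}, $\mathcal U$ maps holomorphically onto this union. The fibres are countable, because $S$ determines the polarized varieties $A_1$ and $A_2$ up to finitely many choices. So we obtain a single component, irreducible of dimension $4$. The assertion on the Albanese map is Proposition \ref{alb}.
\end{proof}

\appendix
\section{The table}

Row $j$ gives generators of the group $G$ of the family $\sS_j$. One has $H_1(S,\ZZ)=\ZZ^{2q}\times\mathrm{Tors}$, and $\ZZ_m$ stands for $\ZZ/m$. The group $C$ is defined in Section \ref{hom}.

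The numbering is that of \cite{BCF}. In the tables of that paper, the entry $(\epsilon,\eta,\epsilon')$ for the $k$-th factor denotes the map
$$z_k\mapsto(-1)^{\epsilon+\eta+\epsilon'}z_k+\eta v_k+\epsilon'u_k,\qquad u_k=\tfrac12,\quad v_k=\tfrac{\tau_k}2 .$$
This substitution turns their $j$-th group into ours, up to the numbering of the factors and the choice of $b$.

\begin{table}[!h]
\small
\renewcommand\arraystretch{1.15}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{r|l|l|c|c|l|l}
$j$&$N$&further generators&$q$&$n$&generators of $C$&$\mathrm{Tors}$\\
\hline
1&$0$&$(\si_1,b),(\si_2,a_1),(\si_3,a_1+b)$&0&2&$v_2,\ v_1+v_3,\ u_2+u_3$&$\ZZ_2^2\times\ZZ_4^2$\\
2&$0$&$(\si_1,a_3),(\si_2,a_1),(\si_3,a_2)$&0&0&$u_1,\ u_2,\ u_3$&$\ZZ_2^6$\\
\hline
3&$b$&$(-\si_1,a_2),(-\si_2,a_3)$&0&3&$v_1+v_2,\ v_2+v_3,\ u_1+a_1$&$\ZZ_4^3$\\
4&$a_1$&$(-\si_1,a_2),(-\si_3,b)$&0&2&$u_2,\ u_3,\ u_1+v_2+v_3$&$\ZZ_2^2\times\ZZ_4^2$\\
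\hline
5&$a_2$&$(\si_1,b),(\si_2,a_1)$&1&0&$u_1,\ v_2$&$\ZZ_2^3$\\
6&$b$&$(\si_1,a_3),(\si_2,a_1)$&1&1&$v_1,\ v_2,\ u_2$&$\ZZ_2^2$\\
7&$b$&$(\si_1,a_3),(\si_2,a_2)$&1&2&$v_1,\ v_2,\ u_1+u_2$&$\ZZ_4$\\
8&$a_3$&$(\si_1,b),(\si_2,a_1+b)$&1&2&$u_1,\ u_2,\ v_1+v_2$&$\ZZ_2^2$\\
9&$a_2$&$(\si_1,a_1),(\si_2,b)$&1&1&$u_1,\ v_1+u_2$&$\ZZ_2\times\ZZ_4$\\
10&$a_3$&$(\si_1,b),(\si_2,a_1)$&1&1&$u_1,\ u_2,\ v_2$&$\ZZ_2^2$\\
\hline
11&$a_3,b$&$(-\si_3,a_1)$&1&&$u_1+u_2,\ v_1+v_2$&$\ZZ_2^3$\\
12&$a_3,a_1$&$(-\si_3,b)$&1&&$u_1,\ u_2$&$\ZZ_2^3$\\
\hline
13&$a_1,b$&$(\si_3,a_3)$&2&&$u_3,\ v_3$&$0$\\
14&$a_3,b$&$(\si_3,a_1)$&2&&$v_3$&$\ZZ_2$\\
15&$a_3,a_1$&$(\si_3,b)$&2&&$u_3$&$\ZZ_2$\\
\hline
16&$a_1,a_2,b$&&3&&$0$&$0$\\
\end{tabular}
\vspace{.2cm}
\caption{The sixteen families.}\label{tab}
\end{table}

\end{document}
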